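# Induced expansion up to critical order 9/4, and the optimal rate of decay of geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-renormalizable S-unimodal map of critical order $2\le\ell\le 9/4$ induces an expanding Markov map and has no wild attractor, whatever its combinatorics. For $\ell=2$ we determine the optimal rate of decay of geometry, which is that of the Fibonacci map.

## 1. Results

Let $\mathcal S_\ell$ be the class of unimodal maps $f:[-1,1]\to[-1,1]$, with $f(\pm1)=-1$ and critical point $0$, such that:

- $f$ is $C^3$ with non-positive Schwarzian derivative away from $0$;
- $f(x)=f(0)-|\varphi(x)|^\ell$ near $0$, where $\varphi$ is a $C^3$ diffeomorphism;
- all periodic points are repelling, $f$ is non-renormalizable, and $0$ is recurrent.

Recurrence only excludes the classical Misiurewicz case. Let $\alpha>0$ be the orientation-reversing fixed point, $\hat\alpha$ its other preimage, and $U=(\hat\alpha,\alpha)$.

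The *principal nest* starts with $I^0=U$, and $I^{k+1}$ is the first return domain of $I^k$ containing $0$. Let $k_1<k_2<\cdots$ be the indices $k$ for which the first return of $0$ to $I^{k-1}$ lies outside $I^k$.

### Previous results

Graczyk and Świątek [GS], building on [JS], proved induced expansion for non-renormalizable real quadratic polynomials. Lyubich [L] proved that S-unimodal maps with $\ell=2$ have no wild attractor; see also [GSS2]. Both results rest on *decay of geometry*:
$$|I^{k_n+1}|/|I^{k_n}|\le C\theta^n\quad\text{for some unspecified }\theta<1.$$
Shen [S] extended this to $1<\ell\le2$. The exact rate is known for the Fibonacci combinatorics [LM].

Decay of geometry fails for $\ell>2$ [KN]. For arbitrary combinatorics, the best result we know of is due to Li and Shen [LS]: there is no wild attractor if $\ell\le2+\varepsilon$, for a small unspecified $\varepsilon>0$. Wild attractors exist for large $\ell$ [BKNS]. For Fibonacci maps, the computer-assisted work [DG] finds none at $\ell=3.8$ and one at $\ell=5.1$.

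### New results

**Theorem 1.** *Let $f\in\mathcal S_\ell$ with $2\le\ell\le9/4$. Then an open, dense, full-measure subset of $U$ is a disjoint union of intervals, each mapped diffeomorphically onto $U$ by an iterate of $f$, with derivative at least $2$ in modulus and with uniformly bounded distortion. Almost every orbit is dense in $[f^2(0),f(0)]$. In particular, $f$ has no wild attractor.*

**Theorem 2.** *For every $f\in\mathcal S_2$ there is $C$ such that*
$$\left(\frac{|I^{k_n+1}|}{|I^{k_n}|}\right)^{2}\frac{|I^{k_n}|}{|I^{k_n-1}|}\le C\,2^{-n},\qquad |I^{k_n}|\le 2^{-n^2/6+Cn}.$$
*For the Fibonacci map both bounds are attained, up to the value of $C$.*

We do not claim that $9/4$ is optimal, and the distortion bound in Theorem 1 may depend on $f$. The Schwarzian hypothesis can be dropped from both theorems: a $C^3$ unimodal map with non-flat critical point and only repelling cycles is analytically conjugate to one with negative Schwarzian derivative [GSS1].

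The proofs follow one quantity $W_n$ along the nest. It is related to the product $\alpha_n\gamma_n$ of [GS] and to the asymmetric quantities used by Lyubich and by Shen, but it is built from a derivative, so distortion losses do not accumulate. As in [BKNS], typical orbits are described by a random walk on the levels. We show that this walk can escape only if a scale-invariant version of $W_n$ tends to infinity. In that case the geometry decays, and the walk again cannot escape.

## 2. Preliminaries

We use the following standard facts [MS, M].

- Almost every orbit accumulates at $0$.
- Every interval eventually covers $[f^2(0),f(0)]$, whose interior contains $\overline U$.
- Each $I^k$ is *nice*: the orbit of its boundary never enters it. Its pull-backs (components of preimages under iterates) are therefore nested or disjoint.
- The sequence $k_n$ is infinite, and $\sup_n|I^{k_n+1}|/|I^{k_n}|<1$ (*real bounds*).

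For $T=(a,b)$ let $h_T(x)=\frac1{x-a}+\frac1{b-x}$ be the hyperbolic density. If $g:L\to T$ is a diffeomorphism with non-positive Schwarzian derivative, then
$$|g'|\,(h_T\circ g)\ge h_L,\qquad |(g^{-1})'|^{-1/2}\text{ is concave}.\tag{1}$$
In particular, $|(g^{-1})'|$ is convex.

**Coordinates.** Near $0$ we use the coordinate $\varphi$. The intervals $I^k$ are then symmetric, and *we use the same letter for a symmetric interval and its radius*. An iterate from a neighbourhood of $0$ to a neighbourhood of $0$ has the form $H(|x|^\ell)$, where $H$ is a map with non-positive Schwarzian derivative followed by $\varphi$.

We write the estimates as if $\varphi$ were affine. In general, at scale $r$, the coordinate change multiplies cross-ratios, hyperbolic densities and normalized densities of inverse branches by $1+O(r)$. Each estimate below applies (1) a bounded number of times, always to an entire iterate. So at level $n$ it acquires a factor $1+O(\theta^n)$, with $\theta<1$. The strict numerical margins absorb these factors. Throughout, $n$ is large.

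**Notation.** Put
$$B_n=I^{k_n-1}\ \supset\ V_n=I^{k_n}\ \supset\ P_n=I^{k_n+1}.$$
We drop the index $n$. A prime on a quantity attached to a level refers to level $n+1$, and a subscript minus refers to level $n-1$.

The central return branch $G:P\to V$ is $G(x)=H(|x|^\ell)$, where $H$ maps a neighbourhood of $0$ diffeomorphically onto $V$. Put $D=|\frac{dH}{dy}(0)|$ and $v=G(0)$.

Let $m=k_{n+1}-k_n$ and $I_j=I^{k_n+j}$. Then $V'=I_m$, $B'=I_{m-1}$ and $v\in B'\setminus V'$. For $1\le j<m$, the map $G$ sends each component of $I_j\setminus I_{j+1}$ diffeomorphically onto a component of $I_{j-1}\setminus I_j$. Call $G$ *high* if $0\in G(V')$.

A *cell* is a non-central return domain of $V$, or a preimage of one under $G^j$ in $I_j\setminus I_{j+1}$, with $1\le j<m$. Cells cover $V\setminus V'$ up to a null set. Each cell has an associated iterate that maps it diffeomorphically onto $V$.

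A *passage* is a composition of these iterates, starting in $B'\setminus V'$. An orbit segment that starts in $B'\setminus V'$, ends in $B'$, and avoids $V'$ before its end is a passage, because its last step cannot be $G$.

The *critical passage* leads from $v$ to $v'$. Its derivative has modulus $A=D'/D$. Its points in $B'\setminus V'$ are called *visits*, and those other than $v$ are *later visits*. For a visit $y$, let $Z(y)\subset B'\setminus V'$ be the first entry domain of $V'$ containing $y$.

Define $R'$ as the minimum of $B'$ and the numbers $\operatorname{dist}(0,Z(y))$, where $y$ runs over the later visits, together with $v$ if $G$ is high. Thus $V'\le R'\le B'$. Finally, set
$$u=\frac{V'}V,\qquad\lambda=\frac{V'}{B'},\qquad\delta=\frac{|v|}{B'},\qquad s=\frac{V'}R,\qquad\tilde s=\frac{V'}B,$$
$$\rho=\frac{RB}{R+B},\qquad W=D\rho.$$
Then $\tilde s\le s\le u\le\lambda<\delta<1$.

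## 3. Extension of branches

**Lemma 1.**

(a) *Each non-central return branch of $V'$ extends, on an interval in $V'\setminus P'$, to a diffeomorphism onto $\pm(-B',R')$.*

(b) *Each passage extends, on an interval in $B'\setminus V'$, to a diffeomorphism onto $\pm(-B,R)$.*

(c) *If $g$ is a passage, then $g\circ H$ maps an interval in $(-\infty,V'^{\,\ell})$ diffeomorphically onto $(-R,R)$. This applies in particular to $H_{n+1}$.*

*Proof.* (a) Let $J$ be the return domain and $\tau$ its return time. Pull $B'$ back along the orbit of $J$, obtaining intervals $J_0\supset J,\ J_1,\dots,J_\tau=B'$. A pull-back of $B'$ of positive order that meets $V'$ lies in $V'$. Hence $J_0\subset V'$, and $J_1,\dots,J_{\tau-1}$ avoid $V'$.

If $0\notin J_0$, then $J_0$ maps diffeomorphically onto $B'$. It is disjoint from $P'$, which is also a pull-back of $B'$.

Suppose $0\in J_0$. Then $0$ does not return to $V'$ before time $\tau$. It does not return at time $\tau$ either, since otherwise $J=P'$. So $y=f^\tau(0)$ is a visit, and $f^\tau(P')\subset Z(y)$. The image $f^\tau(J_0)$ covers $V'$, so $G$ is high if $y=v$. The component of $J_0\setminus P'$ containing $J$ therefore covers the interval from the inner endpoint of $Z(y)$ to the opposite endpoint of $B'$.

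(b) Apply (a), at level $n$, to the last return branch of the passage. Its extended domain lies in one component of $V\setminus P$, and that component pulls back diffeomorphically along the passage.

(c) Pull back the interval in (b) by $H$, using $H(V'^{\,\ell})\in\partial B'$. ∎

Since $\ell\ge2$, a passage has non-positive Schwarzian derivative as a function of $x^2$. Suppose a passage $g$ starts at $y=\pm xB'$ and extends, within $B'\setminus V'$, onto $T$. Then (1) gives
$$B'\,|g'(y)|\,h_T(g(y))\ \ge\ k(x):=\frac{2x(1-\lambda^2)}{(x^2-\lambda^2)(1-x^2)}.\tag2$$
With $t=\lambda/x$ we have
$$xk(x)=\frac{1+t^2}{1-t^2}+\frac{1+x^2}{1-x^2}\ \ge\ \max\left\{2\,\frac{1+\lambda}{1-\lambda},\ \frac2{1-t^2},\ \frac2{1-x^2}\right\}.\tag3$$
The first bound uses $(1-t^2)(1-x^2)\le(1-\lambda)^2$. The last gives $k\ge3\sqrt3$. Also $k\ge h_{(\lambda,1)}\ge4/(1-\lambda)$.

We will often split a passage from $v$ at an intermediate visit $\pm xB'$. Apply (2) to the first part with $T=B'$, and then to the second part. Since $k(x)(1-x^2)/2\ge1/x$, we get
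$$B'\,|g'(v)|\,h_T(g(v))\ \ge\ k(\delta)/x.\tag4$$
With $x=1$ this is just (2), and no visit is needed.

## 4. The one-step estimates

Put
$$E=\exp\left(-\frac{s+\tilde s}{(1+s)^2}\right),\qquad \Lambda_p=(1-s)(1+\tilde s)E^{1+p}.$$

**Lemma 2.** *For $p\ge0$,*
$$\frac{W'}W\left(\frac{R'}{V'}\right)^p\ge M_p\Lambda_p,$$
*where one of the following holds:*

(I) *$G$ is high and $M_p=\dfrac{\delta k(\delta)}{1+\delta}\,(\delta/\lambda)^p$;*

(II) *$M_p=\dfrac{k(\delta)}{1+x}\,(x/\lambda)^p$ for some $x\in[\lambda,1]$.*

*Proof.* Let $T=\pm(-B,R)$. On $V'$ we have $1/h_T\ge\rho(1-s)(1+\tilde s)$. The hyperbolic length of $V'$ in $T$ is
$$2\operatorname{artanh}s+2\operatorname{artanh}\tilde s\le \frac{2(s+\tilde s)}{1-s^2}.$$

Suppose the minimum defining $R'$ is attained at a visit $y=\pm xB'$. Integrate (2) over $Z(y)$, using $\xi k(\xi)\ge2(1+s)/(1-s)$. This gives $Ex\le R'/B'\le x$. Hence
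$$\frac{\rho'}{B'}\ge \frac{Ex}{1+x},\qquad \frac{R'}{V'}\ge \frac{Ex}{\lambda}.$$
These two inequalities also hold, with $x=1$, when $R'=B'$.

Now $W'/W=A\rho'/\rho$. If $y=v$, bound $A$ by (2) to obtain (I). Otherwise bound it by (4) to obtain (II). ∎

For $0\le y\le s$ we have $\log(1+y)\ge 2y/(2+s)\ge y/(1+s)^2$. Therefore
$$\Lambda_0\ge(1-s)\,e^{-s/(1+s)^2},\qquad \Lambda_{1/4}\ge(1-s)(1+s)^{-3/2}.\tag5$$
On $[1/6,1]$ we have $\frac2{2+s}>\frac5{4(1+s)^2}$. So there is an absolute constant $c_0>0$ with
$$\Lambda_{1/4}\ge(1+c_0)\frac{1-s}{1+s}\qquad\text{for }s\ge1/6.\tag6$$

**Lemma 3.**

(a) $P^\ell\le\dfrac{2V}{D}\cdot\dfrac{1+s_-}{1-s_-}$.

(b) *$D\ge bB'/V'^{\,\ell}$ with $b=(1-\delta^2)/2$. If $G$ is high and $s_-\le\sigma\le1$, one may take $b=(1+\delta)(1-\sigma\delta)/(1+\sigma)$.*

(c) $(P'/V')^\ell\le4s$.

*Proof.* By Lemma 1(c), $H$ extends onto $(-R_-,R_-)$, and $R_-=V/s_-$.

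(a) Orient the range so that $H(P^\ell)=-V$. Concavity in (1) gives
$$|(H^{-1})'(y)|\le \frac1D\left(\frac{R_-+v}{R_-+y}\right)^2\qquad(-V\le y\le v).$$
Integrating, $P^\ell\le (v+V)(R_-+v)/(D(R_--V))$.

(b) Let $T\ni v$ be a subinterval of the range of $H$ with endpoint $H(V'^{\,\ell})$. By (1), $D\,h_T(v)\ge V'^{\,-\ell}$. Take $T=B'$ in general, and $T=\pm(-B',B'/\sigma)$ in the high case.

(c) The map $H_{n+1}$ sends $(0,P'^{\,\ell})$ into $V'$. Comparing hyperbolic lengths by Lemma 1(c) gives $1-(P'/V')^\ell\ge\big(\frac{1-s}{1+s}\big)^2$. ∎

## 5. An explicit a priori bound

Assume $2\le\ell\le9/4$, and define the scale-invariant quantity
$$w=W\,V^{\ell-2}(R/V)^{1/4}.$$
In this section $M=M_{1/4}$ and $\Lambda=\Lambda_{1/4}$. Lemmas 2 and 3, together with $u^{\ell-2}\ge u^{1/4}$ and $R/2\le\rho\le R$, give
$$w'\ge M\Lambda s^{1/4}\,w,\qquad w'\ge\frac{M\Lambda\,b}{2\lambda s},\tag7$$
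$$s^{9/4}\le s^\ell\le\frac{2}{w}\cdot\frac{1+s_-}{1-s_-}.\tag8$$

**Proposition 4.** $\limsup s_n<0.17$.

*Proof.* Put
$$w_*(\sigma)=150\,\frac{1.37-0.77\sigma}{1+\sigma}.$$
Fix $c>0$ with $2c<c_0$ and $(1+2c)^4<1.001$. We claim that, whenever $\max(s_-,0.17)\le\sigma\le1$,
$$w'\ge\min\{(1+c)w,\ w_*(\sigma)\}.\tag9$$
By (7) we may assume
$$M\Lambda s^{1/4}\le1+2c.\tag{10}$$
Eliminating $s$ from the second inequality in (7) then gives
$$w'\ge\frac{\Lambda^5}{2.002}\cdot\frac{M^5b}{\lambda}.\tag{11}$$

*Step 1: (10) forces $s<1/6$.* Suppose $s\ge1/6$, so that $\lambda\ge1/6$. On $[1/6,1]$ we have $2x^{1/4}\ge1+x$. By (3), in both cases of Lemma 2,
$$M\ge\lambda^{-1/4}\frac{1+\lambda}{1-\lambda}\ge s^{-1/4}\frac{1+s}{1-s}.$$
Together with (6), this contradicts (10).

For the next two steps let $\psi(s)=s^{1/4}(1-s)(1+s)^{-3/2}$. By (5), $\Lambda s^{1/4}\ge\psi(s)$. The function $\log\psi$ is concave in $\log s$, and
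$$\psi(0.01)>0.308,\qquad\psi(0.045)>0.411,\qquad\psi(1/6)>0.422.$$

*Step 2: case (II).* Put $\nu=\sqrt\lambda$. The minimum of $(x/\lambda)^{1/4}/(1+x)$ on $[\lambda,1]$ occurs at an endpoint, and is at least $1/(1+\nu)$. Thus
$$M\ge\frac{k(\delta)}{1+\nu}\ge\frac4{(1-\nu)(1+\nu)^2}\ge\frac{27}8.$$
So (10) forces $s<0.01$, and then $\Lambda^5>0.88$.

Take $b=(1-\delta^2)/2$, so that $k(\delta)b\ge1$. Then
$$\frac{M^5b}\lambda\ge\frac{256}{\nu^2(1-\nu)^4(1+\nu)^9}>393.$$
Indeed, the denominator is largest at $\nu=(5+\sqrt{145})/30$, where it is less than $0.65$. By (11), $w'>172>w_*(\sigma)$.

*Step 3: case (I).* Put $t=\lambda/\delta$ and $a(x)=\sqrt{(1+x^2)/(1-x^2)}\ge e^{x^2}$. By (3),
$$M\ge2\,\frac{a(t)}{t^{1/4}}\cdot\frac{a(\delta)}{1+\delta}.$$
We use the following minima over $x>0$. Each function has a convex logarithm.

| function | minimum at | minimum exceeds |
|---|---|---|
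| $e^{x^2}x^{-1/4}$ | $x^2=1/8$ | $1.469$ |
| $e^{x^2}/(1+x)$ | $x\approx0.366$ | $0.836$ |
| $e^{5x^2}x^{-9/4}$ | $x^2=9/40$ | $16.49$ |
| $e^{5x^2}/(x(1+x)^4)$ | $x\approx0.479$ | $1.37$ |
| $e^{3x^2}/(x(1+x)^4)$ | $x\approx0.657$ | $0.73$ |

The first two rows give $M>2.45$. So (10) forces $s<0.045$, and then $\Lambda^5>0.57$.

Use the second value of $b$ in Lemma 3(b). Write $1-\sigma\delta=(1-\sigma)+\sigma(1-\delta)$, and note that $a(\delta)^2(1-\delta)=\frac{1+\delta^2}{1+\delta}>0.828$. The last three rows give
$$\frac{M^5b}\lambda\ \ge\ \frac{32}{1+\sigma}\cdot\frac{a(t)^5}{t^{9/4}}\cdot\frac{a(\delta)^5(1-\sigma\delta)}{\delta(1+\delta)^4}\ \ge\ \frac{32\cdot16.49}{1+\sigma}\big(1.37(1-\sigma)+0.6\sigma\big).$$
Since $32\cdot16.49\cdot0.57/2.002>150$, inequality (11) proves (9).

*Step 4: conclusion.* Taking $\sigma=1$ in (9) gives $\liminf w_n\ge45$.

Suppose $s_n>0.8$ for all large $n$. Then $w_n\to\infty$ by Step 1, so $s_n\to0$ by (8) and the real bounds. This is a contradiction. Hence $s_n\le0.8$ for arbitrarily large $n$. By (8) this bound persists, since $18/45<0.8^{9/4}$.

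Thus $\sigma:=\limsup s_n\le0.8$. If $\sigma\ge0.17$, then (8) and (9) give
$$\sigma^{9/4}\,\frac{1-\sigma}{1+\sigma}\,w_*(\sigma)\le2.$$
The logarithm of the left side is concave in $\log\sigma$. The left side exceeds $2.08$ at $\sigma=0.17$ and exceeds $4$ at $\sigma=0.8$. This is a contradiction. ∎

## 6. Proof of Theorem 1

### A partition

A *$T$-tile* is an interval mapped diffeomorphically onto $T$ by an iterate of $f$. Put
$$\Phi(q)=1-(1-q)^{1/\ell},\qquad q=\frac{(1-\lambda)(1-s)}{(1+\lambda)(1+s)},\qquad d=\Phi(q).$$

**Lemma 5.** *Up to a null set, $V'$ has a symmetric partition into $V_{n+2}$, some $V'$-tiles and some $V$-tiles, all tiles having positive order. Let $\mathcal D$ be the union of the $V$-tiles. Let $\mu$ be a probability measure on $V'$ whose density is a non-decreasing function of $|x|$. Then $\mu(\mathcal D)\ge d$. If $u$ is sufficiently small, then also $\mu(\mathcal D)\ge\mu(V_{n+2})$.*

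*Proof.* Start with $Q_1=V'$ and $F_1=G$. If $F_j(0)\notin V'$, it lies in a cell. Let $Q_{j+1}\subset Q_j$ be the preimage of that cell under $F_j$, and let $F_{j+1}:Q_{j+1}\to V$ be $F_j$ followed by the iterate of the cell. The process stops at some $N\ge2$, with $F_N(0)\in V'$ and $F_N^{-1}(V')=P'$. Put $Q_{N+1}=0$.

Up to a null set, $Q_j\setminus Q_{j+1}$ consists of $F_j^{-1}(V')$ and diffeomorphic preimages of cells. The latter are $V$-tiles. For $j<N$, the set $F_j^{-1}(V')$ is empty or a pair of $V'$-tiles. Finally, $P'\setminus V_{n+2}$ is covered, up to a null set, by cells of level $n+1$. This defines the partition.

Suppose $F_j^{-1}(V')\cap(0,Q_j)=(x_1,x_2)$ is non-empty. By Lemma 1(c), $F_j$, as a function of $x^\ell$, extends onto $(-R,R)$. Also $|F_j(Q_j)|\ge B'$. The hyperbolic length of $V'$ in $\pm(-B',R)$ is $\log(1/q)$. So (1) gives
$$Q_j^\ell-x_2^\ell\ge q\,(Q_j^\ell-x_1^\ell).$$
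The Taylor coefficients of $\Phi$ are non-negative and sum to $1$. Chebyshev's sum inequality therefore gives $\Phi(qz)\ge\Phi(q)\Phi(z)$ for $z\in[0,1]$. Taking $z=1-(x_1/Q_j)^\ell$, we obtain
$$Q_j-x_2\ge d\,(Q_j-x_1).$$
Since the density is non-decreasing, $\mathcal D$ occupies at least a proportion $d$ of the $\mu$-mass of each $Q_j\setminus Q_{j+1}$.

For $j=N$ we have $|F_N(Q_N)|=V$, so $q$ may be replaced by $\big(\frac{1-u}{1+u}\big)^2$. For small $u$ this gives $\mu(Q_N\setminus P')\ge\mu(P')\ge\mu(V_{n+2})$. ∎

### Comparing growth with the probability of descent

**Lemma 6.** *For all large $n$, $(W'/W)^4\,d\ge1.01$.*

*Proof.* In both cases of Lemma 2, $M_0\ge\delta k(\delta)/(1+\delta)$. With $t=\lambda/\delta$ we have $(1-\lambda)^2=(1-t^2)(1-\delta^2)+(t-\delta)^2$. Hence
$$\tfrac12(1-\lambda)\,\delta k(\delta)\ \ge\ 1+t\delta+\frac{(t-\delta)^2}{1-\delta^2}\ \ge\ 1+\tfrac34\delta^2+\tfrac14\delta^4\ \ge\ \tfrac45(1+\delta).$$
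The middle step minimizes over $t$. In the last step, $20$ times the difference equals
$$5(\delta^2-\tfrac14)^2+\big(\tfrac{35}2\delta^2-16\delta+\tfrac{59}{16}\big),$$
and the quadratic has negative discriminant. Thus $M_0\ge1.6/(1-\lambda)$.

Let $\bar\lambda=\max(\lambda,0.17)$. By Proposition 4, $s\le\min(\lambda,0.17)$. Using (5),
$$\frac{W'}W\ge1.413\,\frac{0.83}{1-\bar\lambda},\qquad q\ge\bar q:=\frac{0.83}{1.17}\cdot\frac{1-\bar\lambda}{1+\bar\lambda}.\tag{12}$$
Since $\ell\le9/4$, we have $d\ge\frac49\bar q+\frac{10}{81}\bar q^2$.

Both $\bar q/(1-\bar\lambda)^4$ and $\bar q^2/(1-\bar\lambda)^4$ increase with $\bar\lambda$. So the worst case is $\bar\lambda=0.17$. There $\bar q>0.503$, and the product exceeds $3.986\cdot0.2547>1.015$. ∎

### The random walk

Fix a large $n_0$, and choose a point uniformly in $V_{n_0+1}$. A state at level $n>n_0$ is a $V_n$-tile containing the point. The initial state is $V_{n_0+1}$ itself. To make a step, pull back to the tile the partition of $V_n$ given by Lemma 5, and pass to the piece containing the point. The new level is $n+1$, $n$ or $n-1$. Stop on reaching level $n_0$.

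Conditionally on the past, the image of the point in $V_n$ has a convex density, by (1). Its symmetrization is non-decreasing in $|x|$, and the partition is symmetric. So the conditional probabilities $p_\pm$ of moving to level $n\pm1$ satisfy
$$p_+\le u_n,\qquad p_-\ge d_{n-1}>0,$$
and $p_+\le p_-$ when $u_{n-1}$ is small.

We claim that there are numbers $\pi_n>0$ with
$$p_+\le\pi_n\,p_-,\qquad\sum_n\ \prod_{n_0<j\le n}\pi_j^{-1}=\infty.\tag{13}$$

Suppose first that $w_n\to\infty$. Then $s_n\to0$ by (8), and $u_n\to0$ by Lemma 3(c). So we can take $\pi_n=1$.

Otherwise take $\pi_n=1.005\,u_n/d_{n-1}$. By Lemma 6, the quantity $(W_nV_n^{\ell-2})^4$ is multiplied at step $n$ by at least $1.01\,u_n/d_n$. This quantity is at most $w_n^4$, so
$$\prod_{n_0<j\le n}\pi_j\le Cw_n^4.$$
The right side is bounded along a subsequence, which proves (13).

Define $\Psi(n_0)=0$ and $\Psi(n+1)-\Psi(n)=\prod_{n_0<j\le n}\pi_j^{-1}$. By (13), $\Psi$ of the current level is a non-negative supermartingale, and $\Psi(n)\to\infty$. So the level is almost surely bounded. On each finite range of levels, $p_-$ is bounded below. Hence the walk almost surely reaches $n_0$.

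### Conclusion

Almost every point of $V_{n_0+1}$ therefore lies in a $V_{n_0}$-tile of positive order contained in $V_{n_0+1}$. Almost every point of $V_{n_0}\setminus V_{n_0+1}$ reaches $V_{n_0+1}$ through cells. Almost every orbit enters $V_{n_0}$, and first entry branches from outside $V_{n_0}$ are diffeomorphisms onto it.

Composing these branches, we find for almost every $x$ infinitely many times at which $x$ lands in $V_{n_0+1}$ and $V_{n_0}$ pulls back diffeomorphically to $x$. By the Koebe principle:

$(*)$ Almost every point has arbitrarily small neighbourhoods that are $V_{n_0+1}$-tiles, of arbitrarily high order and uniformly bounded distortion.

Choose an open interval $U^+$ with $\overline U\subset U^+\Subset(f^2(0),f(0))$. Call a $U$-tile *good* if it extends to a $U^+$-tile of the same order.

The inverse branch of $f$ fixing $\alpha$ has no 2-cycle, since a 2-cycle would enclose a non-repelling periodic point. So its iterates shrink $U^+$ to $\alpha$. Some point of $V_{n_0+1}$ is mapped to $\alpha$, with non-zero derivative because $0$ is recurrent. Hence $V_{n_0+1}$ contains a good tile together with its extension.

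By $(*)$ and the Lebesgue density theorem, for every $N$ the good tiles of order at least $N$ cover almost every point. They are nested or disjoint, and those meeting $U$ lie in $U$. The maximal ones partition an open full-measure subset of $U$.

Their distortion is bounded, independently of $N$, by the Koebe principle. Their lengths tend to $0$ uniformly as $N\to\infty$, because every interval eventually covers $0$. So for large $N$ all derivatives exceed $2$ in modulus.

The same density argument applies to the preimages of any open subinterval of $[f^2(0),f(0)]$. Hence almost every orbit is dense there. ∎

## 7. Proof of Theorem 2

Let $\ell=2$. By (12), $W_n$ grows exponentially. By (8) and Lemma 3(c), $s_n$ and $P_n/V_n$ decay exponentially. We write $\approx$, $\gtrsim$ and $\lesssim$ for relations that hold up to a factor $1+O(\theta^n)$, with $\theta<1$. In particular $E\approx1$.

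Let $\gamma=(\sqrt5-1)/2$, so that $\gamma(1+\gamma)=1$. Let $xB'$ be the least modulus of a later visit, with $x=1$ if there is none. Define
$$r'=B'\min\left\{\delta,\frac{x}{1+\gamma x}\right\},\qquad t'=\frac{\lambda}{\min(\delta,x)},\qquad\beta(t)=\max\{1,\gamma(1+t)\}.$$
Then $r\le B\min(\delta_-,\gamma)$, $\ V/R\lesssim t\le1$, and $1\le\beta(t)\le2\gamma$. We will prove
$$A\,r'\gtrsim 2r\,\frac{\beta(t')}{\beta(t_-)}.\tag{14}$$

**A sufficient condition.** Inequality (14) follows from
$$B'A\gtrsim\frac{k(\delta)\,r}{x\,\beta(t_-)}.\tag{15}$$
To see this, we check that $k(\delta)\min(\delta/x,\gamma)\ge2\beta(t')$. If $\delta/x\ge\gamma$, this holds because $k\ge3\sqrt3>4$. Otherwise $t'=\lambda/\delta$, and (3) gives
$$\delta k(\delta)\ge\frac2{1-(\lambda/\delta)^2}\ge2\beta(\lambda/\delta).\tag{16}$$

**Immediate branches.** As in [GS], call a return branch of $V$ *immediate* if it is a restriction of $G_-$. If one exists, $G_-$ is high.

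By Lemma 1(c) and the Koebe principle, $H_-$ has distortion $\approx1$ over $B$. Put $\zeta=\sqrt{\delta_-/(1+\delta_-)}$. If an immediate branch sends $y$ into $V'$, then
$$|y|\approx\zeta V,\qquad \Big|y\,\frac{dG_-}{dy}(y)\Big|\approx2\delta_-B.\tag{17}$$
Also $P/(\zeta V)\to0$, because $G_-(P)\subset Z(v_-)$ and $|Z(v_-)|=O(s_-)\,\delta_-B$. Direct calculation gives
$$\zeta B\ge r,\qquad\zeta^2B\ge\gamma r,\qquad\delta_-B\,\frac{\min(\zeta,\gamma)}\zeta\ge r.\tag{18}$$

Now let $g$ be the iterate of a cell consisting of $G^j$, with $j\ge1$, followed by an immediate branch. Suppose $g(y)\in V'$. By Lemma 1(c), $G^j$ extends near $y$, on one side of $0$, onto $\pm(P,R_-)$. Apply (1) in the variable $y^2$. Since $P\ll\zeta V\ll R_-$, the logarithmic derivative of $G^j$ at $y$ is $\gtrsim2$. Thus
$$|y|\le P,\qquad|y\,g'(y)|\gtrsim4\delta_-B.\tag{19}$$

We distinguish three cases for the critical passage.

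**Case 1: its last return branch is not immediate.** By the proof of Lemma 1(a), this branch extends towards $0$, within $V\setminus P$, until its value has modulus $R^*\approx x_-B$. The branch is $G_-$ followed by a passage of level $n-1$. So by Lemma 1(c) it extends outwards, within $V$, until its value has modulus $R_-$.

We may therefore use $T=\pm(-R_-,R^*)$ in (4). On $V'$,
$$\frac1{h_T}\gtrsim\frac{x_-B}{1+t_-x_-}\ge\frac r{\beta(t_-)}.$$
This gives (15).

**Case 2: the passage is one cell, ending with an immediate branch.** Here $x=1$ and $r'=B'\min(\delta,\gamma)$.

If $m=1$, then $\delta\approx\zeta$, $\beta(t')=1$, and $\delta B'A\approx2\delta_-B$ by (17). So (14) follows from the last inequality in (18).

If $m\ge2$, then (19) gives $Ar'\gtrsim4\gamma\delta_-B\ge2r\beta(t')$.

**Case 3: the passage has at least two cells and ends with an immediate branch.** Let $y$ be its point in the last cell, and let $g$ be the iterate of that cell. By (17) and (19), $|y|\lesssim\zeta V$ and $|yg'(y)|\gtrsim2\delta_-B$.

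Apply (4), with $T=V$, to the passage from $v$ to $y$. Since $(1-\zeta^2)\delta_-=\zeta^2$, we get
$$B'A\gtrsim\frac{k(\delta)}{\tilde x}\cdot\frac{\zeta^2BV}{|y|},$$
where $\tilde x=1$ if $y$ is the later visit of least modulus, and $\tilde x=x$ otherwise.

If $\tilde x=x$, then (15) follows from $\zeta B\ge r$.

Otherwise $|y|=xB'$. If $m\ge2$, then $V/B'\ge V/P$ is large, and (15) follows from $\zeta^2B\ge\gamma r$.

It remains to treat $|y|=xB'$ with $m=1$. Then $x\approx\zeta\le1/\sqrt2$. Since $\gamma/(1+\gamma/\sqrt2)>0.43$, (18) gives
$$Ar'\gtrsim k(\delta)\min(\delta,0.43)\,r.$$
Here $\lambda/x\approx P/(\zeta V)$ is small, so $\beta(t')=\beta(\lambda/\delta)$. If $\delta\le0.43$, use (16). If $\delta>0.43$, then $\beta(t')=1$ and $0.43\cdot3\sqrt3>2$. This completes the proof of (14).

**Conclusion.** Multiply the inequalities (14). The factors $\beta$ telescope and the errors are summable, so $D_nB_n\ge D_nr_n\ge c\,2^n$ for some $c>0$. By Lemma 3(a),
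$$P_n^2\le C\,2^{-n}V_nB_n,$$
which is the first assertion. It implies $u_n^2u_{n-1}\le C2^{-n}$. Multiplying these inequalities gives $V_{n+1}^3\le C^n2^{-n^2/2}$, after enlarging $C$. This is the second assertion.

For the Fibonacci map every step is Case 2 with $m=1$. Hence $\delta_n\approx\sqrt{\delta_{n-1}/(1+\delta_{n-1})}$, and $\delta_n\to\gamma$. The points $v_n$, of modulus $\delta_nV_n$, are the successive closest returns. By [LM, Theorem 1.3], their consecutive ratios are asymptotic to a constant times $2^{-n/3}$. So $u_n\asymp2^{-n/3}$, and both bounds are attained. ∎
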